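\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Schauder and $L^p$ estimates for higher-order SPDEs]{Necessary and sufficient conditions for Schauder and $L^p$ estimates of higher-order parabolic SPDEs}
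\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic parabolic equations and systems of order $2m$ whose noise contains derivatives of order $m$. The coefficients are H\"older continuous in space and merely predictable in time. We prove that the Schauder theory in $L^p(\Omega)$-valued H\"older spaces holds if and only if the stochastic ordinary differential equation generated by the principal symbol is exponentially stable in the $p$-th moment. The same condition characterises maximal $L^p$-regularity. For a single equation it is equivalent to an explicit inequality for the symbol, which is strictly weaker than the coercivity condition of Wang and Du. In particular, their question about an $L^p$-theory has a positive answer. For a single equation we also characterise maximal $L^p(L^q)$-regularity: the exponent that enters the condition is $\max\{p,q\}$.
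\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a probability space $(\Omega,\F,\mathbb P)$ with a filtration $(\F_t)$ satisfying the usual conditions. Let $w^1,w^2,\dots$ be independent $(\F_t)$-Wiener processes. This paper is about the problem
\begin{equation}\label{eq:main}
\mathrm du=(Lu+f)\md t+(\Lambda^ku+g^k)\md w^k_t\quad\text{in }\R^n\times(0,T],\qquad u(\cdot,0)=0,
\end{equation}
where we sum over $k$ and
\[
L=(-1)^{m+1}\sum_{|\alpha|,|\beta|\le m}A_{\alpha\beta}D^{\alpha+\beta},\qquad
\Lambda^k=\sum_{|\alpha|\le m}B^k_\alpha D^\alpha .
\]
The unknown takes values in $\mathbb C^N$, and the coefficients are random $N\times N$ matrices depending on $(x,t)$. We determine for which coefficients the solution gains $2m$ derivatives over $f$ and $m$ derivatives over $g$, when regularity is measured by $p$-th moments, $p\ge2$.

In Sobolev spaces, the case $p=2$ goes back to Krylov and Rozovskii \cite{KR}, and the $L^p$-theory of real second-order equations is due to Krylov \cite{Kr}. It extends to second-order systems with diagonal or nearly diagonal noise \cite{KL,PV,AV}. For $m\ge2$, the maximal regularity results of \cite{NVW12b,PV} admit noise of order $m$ only if it is small or has a group structure. Brze\'zniak and Veraar \cite{BV} showed on model equations that without such structure the parabolicity condition must depend on $p$. Estimates in $L^p(\Omega;L^2)$ under a general $p$-dependent coercivity condition were obtained in \cite{GHV}.

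The Schauder theory in $L^p(\Omega)$-valued H\"older spaces was developed for $m=1$ by Mikulevicius \cite{Mi} and Du and Liu \cite{DL}. Du, Liu and Zhang \cite{DLZ} treated second-order systems, and Du \cite{Du} recently treated the Dirichlet problem. For a real equation of order $2m$, Wang and Du \cite{WD} proved the Schauder estimate and solvability provided that, for all real families $(\zeta_\alpha)_{|\alpha|=m}$,
\begin{equation}\label{eq:WD}
2\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}\zeta_\alpha\zeta_\beta
-c_{m,p}\sum_k\Big|\sum_{|\alpha|=m}B^k_\alpha\zeta_\alpha\Big|^2\ge\lambda\sum_{|\alpha|=m}\zeta_\alpha^2 .
\end{equation}
Here $c_{m,p}=1$ for odd $m$ and $c_{m,p}=p-1$ for even $m$. They showed by an example that the constant $p-1$ cannot be lowered, and asked whether \eqref{eq:WD} also yields an $L^p$-theory.

The conditions in \cite{DLZ,WD} are sufficient ones, obtained from energy inequalities. We replace them by a condition that is also necessary. Freeze $x$ and let the principal part of \eqref{eq:main} act on a plane wave $e^{\ii\xi\cdot x}$. The amplitude then solves a linear stochastic differential equation. We call \eqref{eq:main} \emph{$p$-parabolic} if the $p$-th moment of the amplitude decays at a rate proportional to $|\xi|^{2m}$ (Definition \ref{def:par}). This is a stochastic form of Petrovskii's condition. For constant coefficients, a stochastic Petrovskii condition in the $L^2$ setting was proposed by Lototsky and Zhong \cite{LZ}. Theorem \ref{thm:sys} says that
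\[
\text{$p$-parabolicity}\iff\text{Schauder theory in }L^p(\Omega)\iff\text{maximal $L^p$-regularity}.
\]
For a single real equation, Theorem \ref{thm:scalar} shows that these properties hold exactly when, for some $\lambda>0$ and almost every $(t,\omega)$,
\begin{equation}\label{eq:real}
2\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}\xi^{\alpha+\beta}
-c_{m,p}\sum_k\Big|\sum_{|\alpha|=m}B^k_\alpha\xi^\alpha\Big|^2\ge\lambda|\xi|^{2m}
\qquad\text{for all }x,\xi\in\R^n .
\end{equation}
Taking $\zeta_\alpha=\xi^\alpha$ shows that \eqref{eq:WD} implies \eqref{eq:real}. Thus the main theorem of \cite{WD} is contained in ours, and the question raised there is answered affirmatively. The next example shows that the extension is strict.

\begin{example}
Condition \eqref{eq:WD} forces the left side of \eqref{eq:real} to be a sum of squares of polynomials in $\xi$. Let $n=m=3$. Given any constants $B^k_\alpha$, choose $A_{\alpha\beta}$ so that this left side equals
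\[
\xi_1^4\xi_2^2+\xi_1^2\xi_2^4+\xi_3^6-3\xi_1^2\xi_2^2\xi_3^2+\eps|\xi|^6 .
\]
For $\eps=0$ this is Motzkin's form, which is nonnegative but lies outside the closed cone of sums of squares \cite{Re}. So for small $\eps>0$ condition \eqref{eq:real} holds, while \eqref{eq:WD} fails for every way of writing the operator $L$.
\end{example}

A new effect appears when the integrability $q$ in space exceeds the integrability $p$ in $(t,\omega)$.

\begin{example}
Let $n=1$, $\gamma\in\R$, and consider
\[
\mathrm du=(-D^4u+f)\md t+(\gamma D^2u+g)\md w_t .
\]
By our theorems, the Schauder theory holds if and only if $(p-1)\gamma^2<2$. For $p>2$ and $q\ge2$, maximal regularity in $L^p(\Omega\times(0,T);L^q)$ holds if and only if $(\max\{p,q\}-1)\gamma^2<2$. In the homogeneous initial value problems of \cite{BV} the condition does not depend on $q$. The dependence found here is caused by free terms that excite many frequencies at once in disjoint regions of space.
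\end{example}

For a general $p$-parabolic system there is no energy inequality to start from, so our method differs from that of \cite{DL,DLZ,WD}. We localise the solution near a point and near a dyadic frequency. This gives equations with bounded coefficients in one fixed Hilbert space, which we estimate simultaneously on time intervals adapted to the frequency. The last step of that estimate, by duality and the maximal function in time, follows an idea of van Neerven, Veraar and Weis \cite{NVW12a}. Necessity is proved with wave packets and a stability argument in the manner of Perron and Datko \cite{Pe,Da}.

Section \ref{sec:results} contains the definitions and the two theorems. Section \ref{sec:model} treats the model equation. Sufficiency of $p$-parabolicity is proved in Section \ref{sec:global} and necessity in Section \ref{sec:nec}. Section \ref{sec:scalar} deals with a single equation.

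\section{Notation and main results}\label{sec:results}

We write $L^p_\omega=L^p(\Omega)$ and $p\vee q=\max\{p,q\}$. The symbol $|\cdot|$ denotes the Euclidean norm, the operator norm of a matrix, or the $\ell^2$-norm of a sequence of such objects. By $D^lu$ we mean the collection of all derivatives of order $l$.

For $s\ge0$, let $\cC^s_p$ be the space of predictable random fields $h$ with
\[
\tn{h}_s:=\sup_{0\le t\le T}\|h(\cdot,t)\|_{C^s(\R^n;L^p_\omega)}<\infty .
\]
Derivatives are taken in the strong sense of $L^p_\omega$. Fields that agree almost surely at each $(x,t)$ are identified, and we always use predictable versions. Let $\bW^l_{p,q}$ be the predictable part of $L^p(\Omega\times(0,T);W^{l,q}(\R^n))$, and let $\|\cdot\|_{p,q}$ be the norm of $\bW^0_{p,q}$. A pair of finite exponents $(p,q)$ is \emph{admissible} if $p>2$ and $q\ge2$, or if $p=q=2$.

The following regularity assumption is that of \cite{WD}. It is in force throughout.

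\begin{assumption}\label{ass}
The fields $A_{\alpha\beta}$ and $B_\alpha=(B^k_\alpha)_{k\ge1}$ are predictable. For some $\delta\in(0,1)$ and $K>0$, and for all $(t,\omega)$,
\[
\|A_{\alpha\beta}(\cdot,t,\omega)\|_{C^\delta(\R^n)}\le K,\qquad
\|B_\alpha(\cdot,t,\omega)\|_{C^{m+\delta}(\R^n;\ell^2)}\le K .
\]
\end{assumption}

A solution in $\cC^{2m+\delta}_p$ is understood in the quasi-classical sense of \cite{DL,WD}: the integral form of \eqref{eq:main} holds almost surely for each $(x,t)$. A solution in $\bW^{2m}_{p,q}$ satisfies the integral form in $L^q(\R^n)$.

\begin{definition}
Problem \eqref{eq:main} has property $(\mathrm S_p)$ if for all $f\in\cC^\delta_p$ and $g\in\cC^{m+\delta}_p$ it has a unique solution $u\in\cC^{2m+\delta}_p$, and
\[
\tn{u}_{2m+\delta}\le C(\tn f_\delta+\tn g_{m+\delta}).
\]
It has property $(\mathrm W_{p,q})$ if for all $f\in\bW^0_{p,q}$ and $g\in\bW^m_{p,q}$ it has a unique solution $u\in\bW^{2m}_{p,q}$, and
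\begin{equation}\label{eq:sob}
\|u\|_{\bW^{2m}_{p,q}}\le C(\|f\|_{p,q}+\|g\|_{\bW^m_{p,q}}).
\end{equation}
In both cases $C$ is independent of $f$ and $g$.
\end{definition}

If the coefficients are real, it makes no difference whether real or complex data are used. The principal symbols are
\[
a(x,t,\xi)=\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}(x,t)\xi^{\alpha+\beta},\qquad
b^k(x,t,\xi)=\ii^m\sum_{|\alpha|=m}B^k_\alpha(x,t)\xi^\alpha .
\]
Let $\Phi=\Phi_{x,\xi}(t,s)$, $t\ge s$, be the matrix solution of
\[
\mathrm d\Phi=-a(x,t,\xi)\Phi\md t+b^k(x,t,\xi)\Phi\md w^k_t,\qquad\Phi_{x,\xi}(s,s)=I .
\]

\begin{definition}\label{def:par}
Problem \eqref{eq:main} is \emph{$p$-parabolic} if there are $M\ge1$ and $\lambda>0$ such that, for all $x,\xi\in\R^n$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:par}
\E\big[|\Phi_{x,\xi}(t,s)|^p\,\big|\,\F_s\big]^{1/p}\le Me^{-\lambda|\xi|^{2m}(t-s)}\quad\text{a.s.}
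\end{equation}
\end{definition}

\begin{theorem}\label{thm:sys}
Let $N\ge1$ and $2\le p<\infty$. Then $p$-parabolicity, $(\mathrm S_p)$ and $(\mathrm W_{p,p})$ are equivalent. When they hold, the solution in $(\mathrm S_p)$ satisfies
\begin{equation}\label{eq:schauder}
\tn u_{2m+\delta}+\sup_{x,\;s<t}\frac{\|D^{2m}u(x,t)-D^{2m}u(x,s)\|_{L^p_\omega}}{(t-s)^{\delta/2m}}
\le Ce^{CT}(\tn f_\delta+\tn g_{m+\delta}),
\end{equation}
where $C$ depends only on $n,m,N,p,\delta,K,M,\lambda$. Moreover, for every admissible pair $(p,q)$,
\[
\text{$(p\vee q)$-parabolicity}\ \Longrightarrow\ (\mathrm W_{p,q})\ \Longrightarrow\ \text{$p$-parabolicity}.
\]
\end{theorem}

To state an algebraic condition, put
\[
\fh_r(x,t,\xi)=\min_{z\in\mathbb C^N,\,|z|=1}\Big\{2\re\langle az,z\rangle-\sum_k|b^kz|^2-(r-2)\sum_k\big(\re\langle b^kz,z\rangle\big)^2\Big\}.
\]
We say that $(\mathrm C_r)$ holds if there is $\lambda>0$ such that, for almost every $(t,\omega)$,
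\[
\fh_r(x,t,\xi)\ge\lambda|\xi|^{2m}\qquad\text{for all }x,\xi\in\R^n .
\]
For $N=1$ we have $\fh_r=2\re a-\sum_k|b^k|^2-(r-2)\sum_k(\re b^k)^2$. If in addition the coefficients are real, then $(\mathrm C_p)$ is \eqref{eq:real}.

\begin{theorem}\label{thm:scalar}
Let $N=1$ and $2\le p<\infty$. Then $(\mathrm S_p)$ holds if and only if $(\mathrm C_p)$ holds. For admissible $(p,q)$, property $(\mathrm W_{p,q})$ holds if and only if $(\mathrm C_{p\vee q})$ holds.
\end{theorem}

\begin{remark}
(a) For every $N$, condition $(\mathrm C_p)$ implies $p$-parabolicity, by Lemma \ref{lem:moment} below. This covers the hypothesis of \cite{DLZ}. There $m=1$ and $b^k=\ii\sigma^k$ with real matrices $\sigma^k$, and it is assumed that for some real symmetric matrices $\tau^k$
\[
2\langle az,z\rangle-\sum_k|\sigma^kz|^2-(p-2)\sum_k|(\sigma^k-\tau^k)z|^2\ge\lambda|\xi|^2|z|^2,\qquad z\in\R^N .
\]
Splitting a complex $z$ into real and imaginary parts and using $|\re\langle b^kz,z\rangle|\le|(\sigma^k-\tau^k)z||z|$, we obtain $(\mathrm C_p)$.

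(b) For constant leading coefficients, scaling and independence of increments show that $p$-parabolicity means $\sup_{|\xi|=1}\E|\Phi_\xi(t,0)|^p<1$ for some $t>0$. Without noise this is Petrovskii's condition.

(c) The range $p\ge2$ cannot be enlarged. Let $\tau$ be $\F_{T/2}$-measurable and uniform on $(T/2,T)$. Then $g^1=\one_{\{t>T/2\}}|t-\tau|^{-1/2}$ lies in $\cC_p^{m+\delta}$ for all $p<2$, but is not stochastically integrable.

(d) For systems with $N\ge2$ and $q>p$, Theorem \ref{thm:sys} leaves a gap between the necessary and the sufficient condition for $(\mathrm W_{p,q})$. We do not close it here.
\end{remark}

\section{Auxiliary estimates for the model equation}\label{sec:model}

In this section the constants $C,c>0$ depend only on $n,m,N,K,M,\lambda$ and the exponents, and not on $T$.

\begin{lemma}\label{lem:moment}
Let $r\ge2$.
\begin{itemize}
\item[(i)] Fix $x,\xi$ and suppose that $\fh_r(x,\cdot,\xi)\ge2\kappa|\xi|^{2m}$ almost everywhere, where $\kappa\in\R$. Then for every $\F_s$-measurable vector $\eta$,
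\[
\E\big[|\Phi_{x,\xi}(t,s)\eta|^r\,\big|\,\F_s\big]^{1/r}\le e^{-\kappa|\xi|^{2m}(t-s)}|\eta| .
\]
This always applies with $\kappa=-K_r$, where $K_r>0$ depends only on $n,m,N,K,r$.
\item[(ii)] An $r$-parabolic problem is $\bar r$-parabolic for some $\bar r>r$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=\Phi\eta$. By It\^o's formula the drift of $|Z|^r$ is at most $-\frac r2\fh_r|Z|^r$, which gives (i). For (ii), let $1/\bar r=(1-\theta)/r+\theta/(2r)$. By the conditional H\"older inequality and (i),
\[
\E\big[|\Phi|^{\bar r}\,\big|\,\F_s\big]^{1/\bar r}\le M^{1-\theta}N^\theta\exp\big\{-((1-\theta)\lambda-\theta K_{2r})|\xi|^{2m}(t-s)\big\}.
\]
Now take $\theta>0$ small.
\end{proof}

Let $L_x$ and $\Lambda^k_x$ be the principal parts of $L$ and $\Lambda^k$ with coefficients frozen at $x$. Their symbols are $-a(x,t,\xi)$ and $b^k(x,t,\xi)$. Set
\[
H=\{h\in L^2(\R^n;\mathbb C^N):\operatorname{supp}\hat h\subset\{1/4\le|\xi|\le4\}\},\qquad\mu_j=2^{2mj}.
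\]
The operators $L_x:H\to H$ and $\Lambda_x:H\to\ell^2(H)$ are uniformly bounded. We write $|\cdot|_H$ for the norms of both spaces. The \emph{model equation} is the following family of equations in $H$, with parameters $j\ge1$ and $x\in\R^n$:
\begin{equation}\label{eq:model}
\mathrm dX_j=(\mu_jL_xX_j+F_j)\md t+(\mu_j^{1/2}\Lambda^k_xX_j+G^k_j)\md w^k_t,\qquad X_j(x,0)=0 .
\end{equation}
The free terms $F_j(x,t)$ and $G_j(x,t)$ are predictable fields, and we measure them by
\[
\Gamma_j=\mu_j^{-2}|F_j|_H^2+\mu_j^{-1}|G_j|_H^2 .
\]

\begin{lemma}\label{lem:decay}
Suppose that \eqref{eq:main} is $\bar r$-parabolic, $\bar r\ge2$, and that $F_j$ and $G_j$ vanish on $(s,t]$. Then
\[
\E\big[|X_j(x,t)|_H^{\bar r}\,\big|\,\F_s\big]^{2/\bar r}\le Ce^{-c\mu_j(t-s)}|X_j(x,s)|_H^2 .
\]
\end{lemma}

\begin{proof}
The Fourier transform of $X_j(x,t)$ at $\xi$ is $\Phi_{x,2^j\xi}(t,s)$ times that of $X_j(x,s)$, and $|2^j\xi|^{2m}\ge4^{-2m}\mu_j$ on its support. Apply Plancherel's theorem, the conditional Minkowski inequality with exponent $\bar r/2$, and \eqref{eq:par}.
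\end{proof}

We shall use two known inequalities. Let $\nu$ be a $\sigma$-finite measure, $\mathcal H$ a separable Hilbert space, and $1<p,q<\infty$. For predictable $G$, the Burkholder--Davis--Gundy inequality of \cite{NVW07} gives
\begin{equation}\label{eq:bdg}
\Big\|\int_0^TG^k\md w^k_t\Big\|_{L^p_\omega L^q_\nu(\mathcal H)}\le C\Big\|\Big(\int_0^T\sum_k|G^k|_{\mathcal H}^2\md t\Big)^{1/2}\Big\|_{L^p_\omega L^q_\nu}.
\end{equation}
Next, the Hardy--Littlewood maximal operator and Doob's maximal operator, acting in the outer variable, are bounded on $L^p(L^q_\nu)$; see \cite{FS} and \cite[Section 3.2]{HNVW}. By the scalar inequalities, this remains true for $q=\infty$ and $1<p\le\infty$. We call these the \emph{maximal inequalities}.

\begin{proposition}\label{prop:model}
Let $(p,q)$ be admissible and let \eqref{eq:main} be $(p\vee q)$-parabolic. Then the solutions of \eqref{eq:model} satisfy
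\begin{align}
\big\||X_j(x,t)|_H\big\|_{L^p_\omega}&\le C\sup_{s\le t}\|\Gamma_j(x,s)^{1/2}\|_{L^p_\omega},\label{eq:modelS}\\
\Big\|\Big(\sum_j|X_j|_H^2\Big)^{1/2}\Big\|_{p,q}&\le C\Big\|\Big(\sum_j\Gamma_j\Big)^{1/2}\Big\|_{p,q}.\label{eq:modelW}
\end{align}
\end{proposition}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $F_j$ and $G_j$ are bounded and vanish for large $j$ and for large $|x|$. All norms below are then finite. Let $\nu$ be Lebesgue measure or a Dirac mass in the variable $x$, and put
\[
\|(Z_j)\|_*=\Big\|\Big(\sum_j|Z_j|_H^2\Big)^{1/2}\Big\|_{L^p_\omega L^q_\nu}.
\]
Fix $t$ and an integer $l\ge0$, and define
\[
s_j=\Big(t-\frac{l+1}{\mu_j}\Big)^+,\qquad t_j=\Big(t-\frac l{\mu_j}\Big)^+,\qquad
\Sigma_l(x,t)=\sum_j\mu_j\int_{s_j}^{t_j}\Gamma_j(x,s)\md s .
\]
Let $X^l_j$ solve \eqref{eq:model} with the free terms multiplied by $\one_{(s_j,t_j]}$. By linearity, $X_j(t)=\sum_{l\ge0}X^l_j(t)$.

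\smallskip
\textbf{Step 1.} \emph{The interval on which the free terms act.} For $\theta\in[0,1]$ put
\[
\tau_j(\theta)=s_j+\theta(t_j-s_j),\qquad y(\theta)=\|(X^l_j(\tau_j(\theta)))\|_*^2 .
\]
Write \eqref{eq:model} in integral form on $[s_j,\tau_j(\theta)]$, an interval of length at most $1/\mu_j$. The squared norm of the drift integral, and the quadratic variation of the stochastic integral, are both bounded by
\[
C\mu_j\int_{s_j}^{\tau_j(\theta)}\big(|X^l_j|_H^2+\Gamma_j\big)\md s
\le C\int_0^\theta|X^l_j(\tau_j(\theta'))|_H^2\md\theta'+C\mu_j\int_{s_j}^{t_j}\Gamma_j\md s .
\]
Apply \eqref{eq:bdg} with $\mathcal H=\ell^2(H)$, the $j$-th component of the integrand being restricted to $(s_j,\tau_j(\theta)]$. Minkowski's inequality in $L^{p/2}_\omega L^{q/2}_\nu$ then gives
\[
y(\theta)\le C\int_0^\theta y(\theta')\md\theta'+C\|\Sigma_l(\cdot,t)\|_{L^{p/2}_\omega L^{q/2}_\nu}.
\]
By Gronwall's lemma,
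\begin{equation}\label{eq:step1}
\|(X^l_j(t_j))\|_*^2\le C\|\Sigma_l(\cdot,t)\|_{L^{p/2}_\omega L^{q/2}_\nu}.
\end{equation}

\textbf{Step 2.} \emph{Propagation from $t_j$ to $t$.} By Lemma \ref{lem:moment}, the problem is $\bar r$-parabolic for some $\bar r>p\vee q$. Let $p_1,q_1,\sigma$ be the exponents conjugate to $p/2,q/2,\bar r/2$. Then $\sigma<\min\{p_1,q_1\}$, and $p_1=\infty$ only if $q_1=\infty$. Take $V\ge0$ in the unit ball of $L^{p_1}_\omega L^{q_1}_\nu$ and set
\[
V^*=\sup_j\E[V^\sigma\,|\,\F_{t_j}]^{1/\sigma}.
\]
The maximal inequality with exponents $p_1/\sigma$ and $q_1/\sigma$ gives $\|V^*\|_{L^{p_1}_\omega L^{q_1}_\nu}\le C$.

For each $j$, either $t_j=0$ and $X^l_j=0$, or $\mu_j(t-t_j)=l$. Hence the conditional H\"older inequality and Lemma \ref{lem:decay} yield
\[
\E\big[V|X^l_j(t)|_H^2\,\big|\,\F_{t_j}\big]\le Ce^{-cl}\,V^*|X^l_j(t_j)|_H^2 .
\]
Sum over $j$, integrate with respect to $\mathbb P\otimes\nu$, and take the supremum over $V$. We obtain
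\[
\|(X^l_j(t))\|_*^2\le Ce^{-cl}\|(X^l_j(t_j))\|_*^2 .
\]
Together with \eqref{eq:step1}, this proves
\begin{equation}\label{eq:fixedtime}
\|(X_j(t))\|_*\le C\sum_{l\ge0}e^{-cl/2}\|\Sigma_l(\cdot,t)\|^{1/2}_{L^{p/2}_\omega L^{q/2}_\nu}.
\end{equation}

\textbf{Step 3.} \emph{Conclusion.} If $\nu$ is the Dirac mass at $x$ and only one index $j$ is kept, then \eqref{eq:fixedtime} and Minkowski's inequality give \eqref{eq:modelS}.

Now let $\nu$ be Lebesgue measure. Take $V\ge0$ in the unit ball of $L^{p_1}(\Omega\times(0,T);L^{q_1})$, extended by zero in time, and let $\mathcal M_tV$ be its maximal function in time. By Fubini's theorem,
\[
\int_0^TV\Sigma_l\md t=\sum_j\int_0^T\Gamma_j(s)\,\mu_j\int_{s+l/\mu_j}^{s+(l+1)/\mu_j}V(t)\md t\md s
\le C(l+1)\int_0^T\mathcal M_tV\sum_j\Gamma_j\md s .
\]
The maximal inequality and duality give $\|\Sigma_l\|_{p/2,q/2}\le C(l+1)\|\sum_j\Gamma_j\|_{p/2,q/2}$. Taking the $L^p(0,T)$-norm of \eqref{eq:fixedtime}, we obtain \eqref{eq:modelW}.
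\end{proof}

\section{Global estimates and the solvability}\label{sec:global}

Let $\Pi_0,\Pi_1,\dots$ be the usual Littlewood--Paley operators. They sum to the identity, and for $j\ge1$ the symbol of $\Pi_j$ is $\phi(2^{-j}\xi)$, with $\phi$ smooth and supported in $\{1/2\le|\xi|\le2\}$. We use the standard equivalences \cite{Tr}
\begin{equation}\label{eq:LP}
\tn h_s\asymp\sup_{j\ge0}2^{js}\tn{\Pi_jh}_0,\qquad
\|h\|_{W^{l,q}}\asymp\Big\|\Big(\sum_{j\ge0}4^{jl}|\Pi_jh|^2\Big)^{1/2}\Big\|_{L^q},
\end{equation}
for noninteger $s>0$ and $1<q<\infty$. The first is proved for Banach-valued functions exactly as for scalar ones. The second holds for Hilbert-valued functions.

For given $x$ and $j\ge1$, and for $d=1,2$, put
\[
\langle h\rangle_d=\int_{\R^n}(1+|y|)^{-n-d}\,|h(x+2^{-j}y)|\md y .
\]
If $\mathcal M$ is the maximal operator in space, then
\begin{equation}\label{eq:avg}
\langle h\rangle_d\le C\mathcal Mh(x),\qquad\|\langle h\rangle_d\|_{L^p_\omega}\le C\tn h_0 .
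\end{equation}
Convolving $h(x+2^{-j}\cdot)$ with a fixed Schwartz function increases $\langle h\rangle_2$ by at most a constant factor. In particular, $\langle\Pi_jh\rangle_2\le C\langle h\rangle_2$.

Choose a nonzero Schwartz function $\vartheta\ge0$ whose Fourier transform is supported in $\{|\xi|\le1/4\}$. Let
\[
\rho=\vartheta*(1+|\cdot|)^{-n-2},\qquad\rho_\eps(y)=\rho(\eps y).
\]
Then $\rho\asymp(1+|y|)^{-n-2}$ and $|D^\beta\rho|\le C_\beta\rho$. So, uniformly in $\eps\in(0,1]$,
\begin{equation}\label{eq:rho}
|D^\beta\rho_\eps|\le C_\beta\,\eps\rho_\eps\quad(\beta\ne0),\qquad
\rho_\eps(y)\le C(1+|z|)^{n+2}\rho_\eps(y-z).
\end{equation}

Finally, write
\[
L=\sum_{|\gamma|=2m}c_\gamma D^\gamma+L',\qquad
D^\beta\Lambda=\sum_{|\alpha|=m}B_\alpha D^{\alpha+\beta}+\Lambda'_\beta\quad(|\beta|=m).
\]
The operators $L'$ and $\Lambda'_\beta$ have order at most $2m-1$, and their coefficients are bounded in $C^\delta$. For a solution $u$ of \eqref{eq:main}, let $\mathcal R$ be the collection of the fields $f+L'u$ and $D^\beta g+\Lambda'_\beta u$, $|\beta|=m$.

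\begin{lemma}\label{lem:local}
Let $u$ solve \eqref{eq:main} in $\cC^{2m+\delta}_p$ or in $\bW^{2m}_{p,q}$, and let $\eps\in(0,1]$. For $j\ge1$ define
\[
X_j(x,t)=\rho_\eps(\cdot)\,(\Pi_ju)(x+2^{-j}\cdot,t).
\]
Then $X_j$ solves an equation of the form \eqref{eq:model}, and
\begin{gather}
c|\Pi_ju(x,t)|\le|X_j(x,t)|_H\le C_\eps\langle\Pi_ju\rangle_2,\label{eq:loc1}\\
\mu_j\Gamma_j^{1/2}\le C\eps\mu_j|X_j|_H+C_\eps\big(\langle\Pi_j\mathcal R\rangle_2+2^{-j\delta}\langle D^{2m}u\rangle_1\big).\label{eq:loc2}
\end{gather}
The constants $c$ and $C$ are independent of $\eps$.
\end{lemma}

\begin{proof}
For a function $h$ put $\tilde h=(\Pi_jh)(x+2^{-j}\cdot)$. The Fourier transform of $\rho_\eps\tilde h$ is supported in $\{1/4\le|\xi|\le4\}$. Bernstein's inequalities therefore give
\begin{equation}\label{eq:bern}
c|\tilde h(0)|\le|\rho_\eps\tilde h|_H\le C\|\rho_\eps\tilde h\|_{L^1}\le C_\eps\langle\Pi_jh\rangle_2 .
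\end{equation}
This proves \eqref{eq:loc1}.

Let $f^x=f+(L-L_x)u$ and $g^x=g+(\Lambda-\Lambda_x)u$. Apply the map $h\mapsto\rho_\eps\tilde h$ to \eqref{eq:main}. In the Sobolev case this map is bounded from $L^q$ to $H$. In the H\"older case it is an integral operator whose $H$-valued kernel is integrable, so the stochastic Fubini theorem applies. We obtain \eqref{eq:model} with
\[
F_j=\rho_\eps\widetilde{f^x}+\mu_j[\rho_\eps,L_x]\tilde u,\qquad
G_j=\rho_\eps\widetilde{g^x}+\mu_j^{1/2}[\rho_\eps,\Lambda_x]\tilde u .
\]
Each derivative $D^\gamma\tilde u$ is the convolution of $\tilde u$ with a fixed Schwartz function. Hence \eqref{eq:rho} gives $\|\rho_\eps D^\gamma\tilde u\|_{L^2}\le C|X_j|_H$. By the Leibniz rule and \eqref{eq:rho}, both commutators have norm at most $C\eps|X_j|_H$.

Since $\widetilde{g^x}$ has its spectrum in a fixed annulus, it equals $\sum_{|\beta|=m}k_\beta*D^\beta\widetilde{g^x}$ for fixed Schwartz functions $k_\beta$. Thus
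\[
\mu_j^{1/2}\langle\Pi_jg^x\rangle_2\le C\sum_{|\beta|=m}\langle\Pi_jD^\beta g^x\rangle_2 ,
\]
and \eqref{eq:bern} yields
\[
\mu_j\Gamma_j^{1/2}\le C\eps\mu_j|X_j|_H+C_\eps\Big(\langle\Pi_jf^x\rangle_2+\sum_{|\beta|=m}\langle\Pi_jD^\beta g^x\rangle_2\Big).
\]
Each of $f^x$ and $D^\beta g^x$ is a component of $\mathcal R$ plus finitely many terms of the form $h=(e(\cdot)-e(x))D^\gamma u$. Here $|\gamma|=2m$ and $e$ is a coefficient bounded in $C^\delta$. For such a term,
\[
\langle\Pi_jh\rangle_2\le C\langle h\rangle_2\le C2^{-j\delta}\langle D^{2m}u\rangle_1 .
\]
This proves \eqref{eq:loc2}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:sys}]
We assume $p$-parabolicity in the H\"older case and $(p\vee q)$-parabolicity in the Sobolev case.

\smallskip
\textbf{Step 1.} \emph{The Schauder estimate.} Let $u\in\cC^{2m+\delta}_p$ be a solution. Put $\mathcal D=\tn f_\delta+\tn g_{m+\delta}$ and
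\[
\mathcal N=\sup_{j\ge1,\,x,\,t}2^{j\delta}\mu_j\big\||X_j(x,t)|_H\big\|_{L^p_\omega}.
\]
This quantity is finite by \eqref{eq:loc1}, \eqref{eq:avg} and \eqref{eq:LP}. Combining \eqref{eq:modelS} (with $q=p$) and \eqref{eq:loc2}, we get
\[
\mathcal N\le C\eps\mathcal N+C_\eps(\tn{\mathcal R}_\delta+\tn u_{2m})\le C\eps\mathcal N+C_\eps(\mathcal D+\tn u_{2m}).
\]
Fix $\eps$ with $C\eps\le1/2$. By \eqref{eq:loc1} and \eqref{eq:LP}, $\tn u_{2m+\delta}\le C(\mathcal N+\tn u_0)$. Interpolating $\tn u_{2m}$ between $\tn u_{2m+\delta}$ and $\tn u_0$, we arrive at
\begin{equation}\label{eq:almost}
\tn u_{2m+\delta}\le C(\mathcal D+\tn u_0).
\end{equation}
The same inequality holds, with the same constant, on every interval $[0,t]$.

Let $U(t)=\sup_{s\le t,\,x}\E|u(x,s)|^p$. It\^o's formula for $|u(x,t)|^p$, Young's inequality and \eqref{eq:almost} give
\[
U(t)\le C\int_0^t(\mathcal D^p+U(s))\md s .
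\]
Gronwall's lemma and \eqref{eq:almost} now yield $\tn u_{2m+\delta}\le Ce^{CT}\mathcal D$.

For the regularity in time, note that $\tn{Lu+f}_\delta+\tn{\Lambda u+g}_{m+\delta}\le Ce^{CT}\mathcal D$. Apply $\Pi_j$ to \eqref{eq:main} and put $\tau=t-s$. Using \eqref{eq:LP} and Bernstein's inequality, we find
\[
\|D^{2m}\Pi_j(u(x,t)-u(x,s))\|_{L^p_\omega}\le Ce^{CT}\mathcal D\,2^{-j\delta}\min\{1,\ \mu_j\tau+(\mu_j\tau)^{1/2}\}.
\]
Since $0<\delta<m$, the sum over $j\ge0$ is at most $Ce^{CT}\mathcal D\tau^{\delta/2m}$. This proves \eqref{eq:schauder}.

\smallskip
\textbf{Step 2.} \emph{The Sobolev estimate.} Let $u\in\bW^{2m}_{p,q}$ be a solution and put $\mathcal D=\|f\|_{p,q}+\|g\|_{\bW^m_{p,q}}$. For $J\ge1$ let
\[
\mathcal N=\Big\|\Big(\sum_{j>J}\mu_j^2|X_j|_H^2\Big)^{1/2}\Big\|_{p,q}.
\]
By \eqref{eq:avg}, the maximal inequality in $L^q(\R^n;\ell^2)$ and \eqref{eq:LP},
\[
\Big\|\Big(\sum_{j\ge1}4^{jl}\langle\Pi_jh\rangle_2^2\Big)^{1/2}\Big\|_{L^q}\le C\|h\|_{W^{l,q}} .
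\]
In particular $\mathcal N<\infty$. Apply \eqref{eq:modelW} to $(\mu_jX_j)_{j>J}$ and use \eqref{eq:loc2} to obtain
\[
\mathcal N\le C\eps\mathcal N+C_\eps\big(\|\mathcal R\|_{p,q}+2^{-J\delta}\|D^{2m}u\|_{p,q}\big),
\]
with constants independent of $J$. We also have
\[
\|u\|_{\bW^{2m}_{p,q}}\le C\mathcal N+C_J\|u\|_{p,q},\qquad
\|\mathcal R\|_{p,q}\le C(\mathcal D+\|u\|_{\bW^{2m-1}_{p,q}}).
\]
Fix $\eps$ small, then $J$ large, and interpolate. This gives $\|u\|_{\bW^{2m}_{p,q}}\le C(\mathcal D+\|u\|_{p,q})$, again on every interval $[0,t]$. By \eqref{eq:main}, \eqref{eq:bdg} and $p,q\ge2$, it follows that
\[
\E\|u(t)\|_{L^q}^p\le C_T\,\E\int_0^t\big(\|Lu+f\|_{L^q}^p+\|\Lambda u+g\|_{L^q}^p\big)\md s
\le C_T\Big(\mathcal D^p+\int_0^t\E\|u(s)\|_{L^q}^p\md s\Big).
\]
Gronwall's lemma yields \eqref{eq:sob}.

\smallskip
\textbf{Step 3.} \emph{Solvability.} Uniqueness follows from Steps 1 and 2. For existence, let $r=p$ in the H\"older case and $r=p\vee q$ in the Sobolev case, and put $\Theta=K_r+1$. Subtracting $\theta(-\Delta)^m$ from $L$ multiplies $\Phi$ by $e^{-\theta|\xi|^{2m}(t-s)}$. Hence the pairs
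\[
\big(L-\theta\Theta(-\Delta)^m,\ \Lambda\big)\qquad\text{and}\qquad\big(\theta L-\Theta(-\Delta)^m,\ \theta\Lambda\big),\qquad\theta\in[0,1],
\]
are $r$-parabolic with uniform constants. For the second family this follows from Lemma \ref{lem:moment}(i). The two families form a path from $(L,\Lambda)$ to $(-\Theta(-\Delta)^m,0)$, and the estimates of Steps 1 and 2 hold uniformly along it. By the method of continuity, it is enough to solve
\[
\mathrm du=(-\Theta(-\Delta)^mu+f)\md t+g^k\md w^k_t,\qquad u(\cdot,0)=0 .
\]

Replace $f,g$ by $f^J=\sum_{j\le J}\Pi_jf$ and $g^J=\sum_{j\le J}\Pi_jg$. On functions with spectrum in $\{|\xi|\le2^{J+1}\}$, the operator $(-\Delta)^m$ is convolution with a Schwartz function. So Picard iteration gives a solution $u^J$ in the required space.

In the Sobolev case the data converge in norm, and $u^J$ converges to a solution by Step 2. In the H\"older case the data are bounded in $\cC^\delta_p\times\cC^{m+\delta}_p$ and converge in $\cC^{\delta/2}_p\times\cC^{m+\delta/2}_p$. By Step 1, used with $\delta$ and with $\delta/2$, the sequence $u^J$ is bounded in $\cC^{2m+\delta}_p$ and converges in $\cC^{2m+\delta/2}_p$. Its limit is a solution in $\cC^{2m+\delta}_p$.
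\end{proof}

\section{Necessity of $p$-parabolicity}\label{sec:nec}

Given $x_0,\xi\in\R^n$ and a predictable $\mathbb C^N$-valued process $h$, consider
\begin{equation}\label{eq:ode}
\mathrm d\varphi=\big(-a(x_0,t,\xi)\varphi+|\xi|^{2m}h\big)\md t+b^k(x_0,t,\xi)\varphi\md w^k_t,\qquad\varphi(0)=0 .
\end{equation}

\begin{lemma}\label{lem:packet}
The following statements hold with constants $C_1\ge1$ and $R_1,R_2,\ldots\ge1$ that are independent of $x_0$.
\begin{itemize}
\item[(i)] Assume $(\mathrm S_p)$. If $|\xi|\ge R_1$, then $\sup_t\|\varphi(t)\|_{L^p_\omega}\le C_1\sup_t\|h(t)\|_{L^p_\omega}$.
\item[(ii)] Assume $(\mathrm W_{p,q})$. For finitely many $l$, let $\varphi_l$ solve \eqref{eq:ode} with $\xi=\xi_l$ and $h=h_l$, where $|\xi_l|\ge R_l$. Then
\[
\Big\|\Big(\sum_l|\varphi_l|^q\Big)^{1/q}\Big\|_{L^p(\Omega\times(0,T))}\le C_1\Big\|\Big(\sum_l|h_l|^q\Big)^{1/q}\Big\|_{L^p(\Omega\times(0,T))}.
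\]
\end{itemize}
\end{lemma}

\begin{proof}
By translation we may take $x_0=0$. We may assume that the right sides are finite, and then so are the left sides. Let $\chi$ be smooth with compact support in $\{|x|<r\}$, $r\le1$. For $|\xi|\ge1$ put
\[
v(x,t)=|\xi|^{-2m}\chi(x)e^{\ii\xi\cdot x}\varphi(t).
\]
By the Leibniz rule, $v$ solves \eqref{eq:main} with free terms that satisfy
\[
f=e^{\ii\xi\cdot x}(\chi h+E\varphi),\qquad D^\beta g=e^{\ii\xi\cdot x}E_\beta\varphi\quad(|\beta|\le m).
\]
Up to terms whose $C^\delta$-norm is at most $C_\chi|\xi|^{-1}$, the factors $E$ and $E_\beta$ are equal to
\[
|\xi|^{-2m}\chi\,\big(a(x,t,\xi)-a(0,t,\xi)\big)\qquad\text{and}\qquad
|\xi|^{-2m}(\ii\xi)^\beta\chi\,\big(b(0,t,\xi)-b(x,t,\xi)\big).
\]
Hence they vanish outside $\operatorname{supp}\chi$, and
\begin{equation}\label{eq:E}
|E|+|E_\beta|\le Cr^\delta|\chi|+C_\chi|\xi|^{-1},\qquad\|E\|_{C^\delta}+\|E_\beta\|_{C^\delta}\le C_\chi ,
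\end{equation}
where $C$ does not depend on $r$ or $\chi$.

(i) Take $0\le\chi\le1$ with $\chi=1$ on $\{|x|\le r/2\}$. By \eqref{eq:E},
\[
\tn f_\delta+\tn g_{m+\delta}\le(C|\xi|^\delta+C_\chi)\sup_t\|h\|_{L^p_\omega}+(Cr^\delta|\xi|^\delta+C_\chi)\sup_t\|\varphi\|_{L^p_\omega}.
\]
On $\{|x|\le r/2\}$ we have $(-\Delta)^mv=e^{\ii\xi\cdot x}\varphi$. For $|\xi|>2\pi/r$, comparing the values at $0$ and at $\pi\xi/|\xi|^2$ gives
\[
\tn v_{2m+\delta}\ge c|\xi|^\delta\sup_t\|\varphi\|_{L^p_\omega}.
\]
Insert both bounds in the estimate of $(\mathrm S_p)$. Choosing first $r$ small and then $|\xi|$ large, we absorb the term containing $\varphi$ on the right.

(ii) Choose an infinite sequence of smooth functions $\chi_l$ with disjoint compact supports in $\{|x|<r\}$ and $\|\chi_l\|_{L^q}=1$. Let $v_l,f_l,g_l$ be the fields built from $\chi_l,\xi_l,h_l$. If $|\xi_l|$ exceeds a number $R_l$ determined by $r$ and $\chi_l$, then for all $(t,\omega)$
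\[
\|\Delta^mv_l\|_{L^q}\ge\tfrac12|\varphi_l|,\qquad\|f_l\|_{L^q}+\|g_l\|_{W^{m,q}}\le|h_l|+Cr^\delta|\varphi_l| .
\]
Apply \eqref{eq:sob} to $\sum_lv_l$. Since the supports are disjoint, the $q$-th powers of the spatial norms add up. Taking $r$ small gives the claim.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:sys}]
Put $\varrho=\infty$ if $(\mathrm S_p)$ holds and $\varrho=p$ if $(\mathrm W_{p,q})$ holds. Let $\|\cdot\|$ be the norm of $L^\varrho(0,T;L^p_\omega)$. Fix $x_0$ and $|\xi|\ge R_1$, and write $\mu=|\xi|^{2m}$. By Lemma \ref{lem:packet}, solutions of \eqref{eq:ode} satisfy $\|\varphi\|\le C_1\|h\|$.

Let $\eta$ be a bounded $\F_s$-measurable vector and put $Z(t)=\Phi_{x_0,\xi}(t,s)\eta$. Set $\lambda=1/(2C_1)$ and
\[
\psi(\theta)=\theta\quad(0\le\theta\le1),\qquad\psi(\theta)=e^{\lambda(\theta-1)}\quad(\theta\ge1).
\]
The processes $\varphi=\psi(\mu(t-s))Z$ and $h=\psi'(\mu(t-s))Z$, extended by zero to $t<s$, satisfy \eqref{eq:ode}. Moreover $|h|\le\one_{[s,s+1/\mu]}|Z|+\lambda|\varphi|$. Absorbing the last term and using Lemma \ref{lem:moment}(i), we get
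\[
\|\varphi\|\le2C_1\|\one_{[s,s+1/\mu]}Z\|\le C\mu^{-1/\varrho}\|\eta\|_{L^p_\omega}.
\]
Let $s+2/\mu\le t\le T$ and $t'\in[t-1/\mu,t]$. By Lemma \ref{lem:moment}(i) again,
\[
\|Z(t)\|_{L^p_\omega}\le C\|Z(t')\|_{L^p_\omega}\le Ce^{-\lambda\mu(t-s)}\|\varphi(t')\|_{L^p_\omega}.
\]
Taking the $L^\varrho$-norm in $t'$ over $[t-1/\mu,t]$ gives
\[
\|Z(t)\|_{L^p_\omega}\le Ce^{-\lambda\mu(t-s)}\|\eta\|_{L^p_\omega}.
\]
In the remaining cases, $t<s+2/\mu$ or $|\xi|<R_1$, we have $\mu(t-s)\le\max\{2,R_1^{2m}T\}$. The same bound, with a larger $C$, then follows from Lemma \ref{lem:moment}(i). Finally, take $\eta=\one_Az$, where $A\in\F_s$ and $z$ is a coordinate vector. This gives \eqref{eq:par} and completes the proof of Theorem \ref{thm:sys}.
\end{proof}

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}

Let $N=1$. By Lemma \ref{lem:moment}(i), $(\mathrm C_r)$ implies $r$-parabolicity. In view of Theorem \ref{thm:sys}, two statements remain to be proved: $p$-parabolicity implies $(\mathrm C_p)$, and $(\mathrm W_{p,q})$ with $q>p$ implies $(\mathrm C_q)$.

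Fix $x_0\in\R^n$ and a unit vector $e$, and write $\fh_r(t)=\fh_r(x_0,t,e)$. By homogeneity and continuity in $(x,\xi)$, it is enough to bound $\fh_r$ from below almost everywhere, by a positive constant independent of $x_0$ and $e$. For $\xi=\mu^{1/2m}e$ and $r\ge1$, the exponential formula for $\Phi$ gives
\begin{equation}\label{eq:exp}
|\Phi_{x_0,\xi}(t,s)|^r=\mathcal E\,\exp\Big(-\frac{r\mu}2\int_s^t\fh_r(t')\md t'\Big).
\end{equation}
Here $\mathcal E$ is the stochastic exponential of $r\mu^{1/2}\int_s^t\re b^k(x_0,t',e)\md w^k_{t'}$. In particular, $\E[\mathcal E\,|\,\F_s]=1$ and $\E\mathcal E^2\le e^{C\mu(t-s)}$.

\smallskip
\textbf{Step 1.} \emph{$p$-parabolicity implies $(\mathrm C_p)$.} By Lebesgue's differentiation theorem and Fubini's theorem, almost every $s\in(0,T)$ has the property that
\[
\frac1\tau\int_s^{s+\tau}\fh_p(t')\md t'\to\fh_p(s)\quad\text{a.s. as }\tau\downarrow0 .
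\]
Fix such an $s$, a set $A\in\F_s$ and $R>0$. Put $t=s+R/\mu$ and let $\mu\to\infty$. The factor $\mathcal E$ in \eqref{eq:exp} stays bounded in $L^2_\omega$. The other factor converges boundedly to the $\F_s$-measurable variable $e^{-pR\fh_p(s)/2}$. Therefore \eqref{eq:par} gives
\[
\E\big[\one_Ae^{-pR\fh_p(s)/2}\big]=\lim_{\mu\to\infty}\E\big[\one_A|\Phi_{x_0,\xi}(t,s)|^p\big]\le M^pe^{-p\lambda R}\,\mathbb P(A).
\]
Hence $\fh_p(s)\ge2\lambda-2R^{-1}\log M$ almost surely. Letting $R\to\infty$, we get $\fh_p\ge2\lambda$ almost everywhere.

\smallskip
\textbf{Step 2.} \emph{$(\mathrm W_{p,q})$ with $q>p$ implies $(\mathrm C_q)$.} Let $\iota(r)$ be the essential infimum of $\fh_r$ on $\Omega\times(0,T)$. It is a continuous function of $r$. By Theorem \ref{thm:sys} and Step 1, $\iota(p)\ge2\lambda$. Suppose that
\[
\iota(q)<\eps<2\lambda,\qquad\eps>0 .
\]
We shall show that $\eps\ge\eps_0$ for some $\eps_0>0$ independent of $x_0$ and $e$. This implies $\iota(q)\ge\min\{2\lambda,\eps_0\}$, as required.

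Choose $r\in(p,q)$ with $\iota(r)=\eps$, and $\bar r>r$ with $\iota(\bar r)>0$. The predictable set $S=\{\fh_r\le2\eps\}$ has positive measure. Take positive multiples $\xi_l$ of $e$ with $|\xi_l|\ge R_l$ and $|\xi_l|\to\infty$. With $\Phi_l(t)=\Phi_{x_0,\xi_l}(t,0)$, which never vanishes, define
\[
h_l=\one_S\frac{\Phi_l}{|\Phi_l|},\qquad
\varphi_l(t)=|\xi_l|^{2m}\Phi_l(t)\int_0^t\frac{\one_S(s)}{|\Phi_l(s)|}\md s,\qquad y_l=|\varphi_l| .
\]
Then $\varphi_l$ solves \eqref{eq:ode} with $\xi=\xi_l$ and $h=h_l$. By \eqref{eq:exp} and Minkowski's inequality,
\[
\|y_l(t)\|_{L^{\bar r}_\omega}\le|\xi_l|^{2m}\int_0^te^{-\iota(\bar r)|\xi_l|^{2m}(t-s)/2}\md s\le\frac2{\iota(\bar r)}.
\]
So along a subsequence, $y_l$, $y_l^{r-1}$ and $y_l^r$ converge weakly in $L^{\bar r/r}(\Omega\times(0,T))$. Denote the limits, which are predictable and nonnegative, by $Y_1$, $Y_{r-1}$ and $Y_r$.

For $\sigma\in\{1,r\}$, formula \eqref{eq:exp} and the product rule give
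\[
\mathrm d(y_l^\sigma)=\sigma|\xi_l|^{2m}\big(\one_Sy_l^{\sigma-1}-\tfrac12\fh_\sigma y_l^\sigma\big)\md t+\mathrm d(\text{martingale}),
\]
where $y_l^0=1$. Integrate over $(s,t]$, multiply by $\one_A$ with $A\in\F_s$, take expectations, and divide by $|\xi_l|^{2m}$. The left side tends to zero as $l\to\infty$. Since the sets $A\times(s,t]$ generate the predictable $\sigma$-field, we conclude that
\[
\fh_1Y_1=2\cdot\one_S,\qquad\fh_rY_r=2\cdot\one_SY_{r-1}\qquad\text{a.e.}
\]
We have $\fh_1\le C_2$ for some $C_2\ge2$ depending only on $n,m,K$. Also $Y_{r-1}\ge Y_1^{r-1}$, because $y\mapsto y^{r-1}$ is convex. As $0<\fh_r\le2\eps$ almost everywhere on $S$, it follows that
\begin{equation}\label{eq:lower}
Y_r\ge\eps^{-1}(2/C_2)^{q}\quad\text{a.e. on }S .
\end{equation}

By Mazur's lemma, some sequence of finite convex combinations $\sum_l\theta_ly_l^r$ converges to $Y_r$ almost everywhere. For each of them, apply Lemma \ref{lem:packet}(ii) to the free terms $\theta_l^{1/q}h_l$. Since $|h_l|=\one_S$ and $r<q$, Jensen's inequality gives, in the norm of $L^p(\Omega\times(0,T))$,
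\[
\Big\|\Big(\sum_l\theta_ly_l^r\Big)^{1/r}\Big\|\le\Big\|\Big(\sum_l\theta_ly_l^q\Big)^{1/q}\Big\|\le C_1\|\one_S\| .
\]
Fatou's lemma and \eqref{eq:lower} now yield $\eps^{-1}(2/C_2)^q\le C_1^r\le C_1^q$. Thus $\eps\ge\eps_0:=(2/(C_1C_2))^q$, and Theorem \ref{thm:scalar} is proved. \qed

\end{document}
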